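\documentclass{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Property (T) for random quotients of hyperbolic groups at densities above $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
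\maketitle

\begin{abstract}
Let $G$ be a non-elementary hyperbolic group. Ashcroft proved that a random quotient of $G$ at density $d>1/3$, with relators drawn from an annulus of slowly growing width, has Property (T) with probability tending to $1$. We give a short proof that rests only on Cannon's automaton and the matrix Chernoff inequality. The pigeonhole principle provides a large product set $XYZ$ inside a sphere, and the relators lying in this set drive an averaging procedure that converges to an invariant vector. The proof works for every annulus of width at least $2$, and so also removes the aperiodicity hypothesis from Ashcroft's theorem for width $2$.
\end{abstract}

\section{Introduction}

Gromov's density model makes sense over any hyperbolic group. Let $G$ be a non-elementary hyperbolic group with a finite generating set $S$, word length $|\cdot|$, and growth rate $\h$. A random quotient at density $d$ is formed by killing $\exp\{\h ld\}$ random elements of the annulus
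\[
\Ann_{l,\omega}(G)=\{g\in G\;:\;l-\omega(l)\leq |g|\leq l\}.
\]
The following problem originates in \cite[\S 4.5C]{Gro87} and \cite[\S IV.c]{Oll05}.

\begin{question*}[Gromov--Ollivier]
For $d>1/3$, does the probability that such a quotient has Property (T) tend to $1$ with $l$?
\end{question*}

For free groups this is \.{Z}uk's theorem \cite{Zuk03} (cf.\ \cite{KK13,Ash23}). Ashcroft \cite{Ash22a} gave a positive answer for all $G$. We give a much shorter proof of his result, in the following stronger form.

\begin{theoremalph}\label{thm:main}
Fix a non-elementary hyperbolic group $G$ and a finite generating set, with growth rate $\h$. Let $1/3<d\leq 1$, and let $\omega$ be any function with $\omega(l)\geq 2$ for all large $l$. If $\mathcal{R}_{l}$ is a uniformly random subset of $\Ann_{l,\omega}(G)$ of size $\lfloor\exp\{\h ld\}\rfloor$, then
\[
\lim_{l\to\infty}\mathbb{P}\big(G/\ncl{\mathcal{R}_{l}}\text{ has Property (T)}\big)=1.
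\]
\end{theoremalph}

The bound $d\leq 1$ only ensures that subsets of this size exist, and $G$ may have torsion. Both main theorems of \cite{Ash22a} are special cases. Theorem A there assumes that $\omega(l)\to\infty$, $\omega(l+1)/\omega(l)\to 1$, and $\omega(l)\leq\log\log l$. Theorem B there takes $\omega=2$, but assumes that a certain component of the geodesic automaton of $G$ is aperiodic.

Like \.{Z}uk and Ashcroft, we cut relators into thirds. The criterion of \cite{Ash22a} requires each piece to occur about as often in the middle of a relator as at its ends, and requires the pieces to generate a subgroup of finite index. These requirements are met by using the Parry measure on a component of the automaton supplied by \cite{GTT18}, averaged over a growing window of lengths. The resulting random graph is inhomogeneous, and its spectrum is estimated through four auxiliary models.

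We avoid both requirements. Firstly, we let the three pieces range over three \emph{unrelated} sets $X$, $Y$, $Z$. All we then need is a large product set $XYZ$ in the sphere of radius $l-1$, and one is found by fixing the state of the automaton at the two cuts. Secondly, we do not ask what $XYZ$ generates in $G$. For each generator $s$, some relator falls in $sXYZ$, and so $XYZ$ generates the \emph{quotient}.

These two observations are our contribution; the tools they allow us to use are familiar. For free groups, Kotowski--Kotowski \cite{KK13} already restrict attention to blocks that can be concatenated freely, and Oppenheim \cite{Opp21} combines their scheme with a criterion for partite complexes. These are the closest precedents for our argument. Our criterion is a form of the spectral criterion of \.{Z}uk \cite{Zuk96} and Ballmann--\'{S}wi\k{a}tkowski \cite{BS97} for a triangle complex with three vertices. We prove it directly by repeated averaging, an idea that appears in, for example, \cite{Gro03,IN05,dLdlS21,Opp21}. Our sampling lemma is an instance of a principle due to Rudelson \cite{Rud99}, and we prove it as in \cite{CDL13}. Cannon's automaton and matrix concentration are also used in \cite{Ash22a}.

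To put the range of densities in context, Ollivier \cite{Oll04} showed that random quotients of a torsion-free $G$ remain infinite and hyperbolic for $d<1/2$. In the classical density model over a free group, the threshold for Property (T) is now known to be $1/4$, by work of Ashcroft \cite{Ash22b} and Oppenheim \cite{Opp26}. We do not consider densities $d\leq 1/3$ here.

\subsection{The structure of the paper}
Section \ref{sec:criterion} shows that a `fair sample' of relators from $X\times Y\times Z$ forces Property (T). Section \ref{sec:geodesics} constructs the sets $X$, $Y$, $Z$, and Section \ref{sec:samples} shows that random samples are fair. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\subsection{Some notation}
We may assume that $S=S^{-1}$. Write $S_{l}(G)$ and $B_{l}(G)$ for the sphere and the ball of radius $l$. The sizes of spheres are submultiplicative, so $\h=\lim_{l}\frac{1}{l}\log|S_{l}(G)|$ exists by Fekete's lemma, and
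\begin{equation}\label{eq:growth}
\exp\{\h l\}\leq |S_{l}(G)|\leq |B_{l}(G)|\leq\exp\{\h l+o(l)\}.
\end{equation}
A non-elementary hyperbolic group contains a free group of rank $2$, so $\h>0$.

If $R$ is a non-empty finite set, or a list with repetitions allowed, then $\E_{R}$ denotes the average over $R$. For $X,Y,Z\subseteq G$ we write $XYZ=\{xyz:x\in X,\,y\in Y,\,z\in Z\}$.

\section{A criterion for Property (T)}\label{sec:criterion}

Let $\Gamma$ be generated by the finite set $S$. A unitary representation of $\Gamma$ has \emph{almost-invariant vectors} if there are unit vectors $\xi$ for which $\max_{s\in S}\|s\xi-\xi\|$ is arbitrarily small. The group has \emph{Property (T)} if each such representation has a non-zero invariant vector. This property clearly passes to quotients.

\begin{definition}
Let $X,Y,Z$ be non-empty finite sets, and let $\Omega=X\times Y\times Z$. A function on $\Omega$ is \emph{additive} if it has the form $F(x,y,z)=f_{1}(x)+f_{2}(y)+f_{3}(z)$. A non-empty finite list $R$ of points of $\Omega$ is a \emph{fair sample} if every real-valued additive function $F$ satisfies
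\begin{equation}\label{eq:fair}
\tfrac{3}{4}\,\E_{\Omega}F^{2}\leq \E_{R}F^{2}\leq \tfrac{5}{4}\,\E_{\Omega}F^{2}.
\end{equation}
\end{definition}

By summing over real coordinates, \eqref{eq:fair} then holds for additive functions with values in any Hilbert space, with $\|F\|^{2}$ in place of $F^{2}$.

\begin{theorem}\label{thm:criterion}
Let $X,Y,Z$ be non-empty finite subsets of a finitely generated group $G$, and let $\Gamma$ be a quotient of $G$. Suppose that:
\begin{enumerate}[label=$\arabic*)$]
\item the image of $XYZ$ generates $\Gamma$, and
\item there is a fair sample $R$ of $X\times Y\times Z$ with $xyz=_{\Gamma}1$ for all $(x,y,z)\in R$.
\end{enumerate}
Then $\Gamma$ has Property (T).
\end{theorem}

\begin{proof}
Take a unitary representation of $\Gamma$ on $\Hil$ with almost-invariant vectors, and let $G$ act through $\Gamma$. Define the \emph{energy} of $(u,v,w)\in\Hil^{3}$ by
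\[
\En(u,v,w)=\E_{X}\|u-xv\|^{2}+\E_{Y}\|v-yw\|^{2}+\E_{Z}\|w-zu\|^{2}.
\]
We claim that, given a triple of energy $\En$, we can move one of its vectors by at most $\sqrt{\En}$ and obtain a triple of energy at most $\frac{8}{9}\En$.

Since $xyz=_{\Gamma}1$ if and only if $yzx=_{\Gamma}1$, both the energy and hypothesis $2)$ are preserved when $(X,Y,Z)$ and $(u,v,w)$ are cyclically permuted together. We may therefore assume that the last term, $C=\E_{Z}\|w-zu\|^{2}$, is at most $\En/3$. Replace $v$ by $v'=\E_{Y}\,yw$. By convexity, $\|v-v'\|^{2}\leq\E_{Y}\|v-yw\|^{2}\leq\En$. Moreover,
\begin{align*}
\E_{X}\|u-xv'\|^{2}+\E_{Y}\|v'-yw\|^{2}
&=\E_{\Omega}\|x^{-1}u-yw\|^{2}\\
&\leq\tfrac{4}{3}\,\E_{R}\|x^{-1}u-yw\|^{2}\\
&=\tfrac{4}{3}\,\E_{R}\|zu-w\|^{2}\\
&\leq\tfrac{5}{3}\,C.
\end{align*}
For the first line, write $x^{-1}u-yw=(x^{-1}u-v')+(v'-yw)$; the cross term averages to zero because $\E_{Y}(v'-yw)=0$. The third line holds because $x^{-1}=_{\Gamma}yz$ on $R$. The two inequalities are \eqref{eq:fair}. Hence $\En(u,v',w)\leq\frac{8}{3}C\leq\frac{8}{9}\En$, which proves the claim.

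As $\|g\xi-\xi\|\leq|g|\max_{s\in S}\|s\xi-\xi\|$, there is a unit vector $\xi$ with $\En_{0}:=\En(\xi,\xi,\xi)<18^{-2}$. Apply the claim repeatedly, starting from $(\xi,\xi,\xi)$. The total distance moved is at most
\[
\sum_{j\geq 0}(8/9)^{j/2}\sqrt{\En_{0}}\leq 18\sqrt{\En_{0}}<1.
\]
The triples therefore converge to a triple $(u,v,w)$ of energy zero with $u\neq 0$. Zero energy gives $u=xv=xyw=xyzu$ for \emph{every} $(x,y,z)\in\Omega$. By hypothesis $1)$, the vector $u$ is $\Gamma$-invariant.
\end{proof}

\section{Products of geodesics in hyperbolic groups}\label{sec:geodesics}

We find the sets $X$, $Y$, $Z$ using the following classical theorem.

\begin{theorem*}[{Cannon \cite{Can84}; see also \cite[\S\S 2.5, 3.4]{ECH92}}]
Let $G$ be a hyperbolic group with a finite symmetric generating set $S$. There is a deterministic finite state automaton over $S$ such that every accepted word is geodesic, and every element of $G$ is represented by exactly one accepted word.
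\end{theorem*}

Fix such an automaton for our group $G$, and let $q$ be its number of states.

\begin{lemma}\label{lem:product}
For each $n\geq 1$ there are sets $X,Y,Z\subseteq B_{\lceil n/3\rceil}(G)$ such that multiplication is an injection $X\times Y\times Z\to S_{n}(G)$, and $|XYZ|\geq|S_{n}(G)|/q^{2}$.
\end{lemma}

\begin{proof}
Write $n=a+b+c$ with $0\leq a,b,c\leq\lceil n/3\rceil$. Sort the $|S_{n}(G)|$ accepted words of length $n$ according to the states reached after $a$ letters and after $a+b$ letters. Some pair of states $(\sigma,\tau)$ accounts for at least $|S_{n}(G)|/q^{2}$ words. These words are precisely the concatenations $xyz$ in which
\begin{itemize}
\item $x$ has length $a$ and leads from the start state to $\sigma$,
\item $y$ has length $b$ and leads from $\sigma$ to $\tau$, and
\item $z$ has length $c$ and leads from $\tau$ to an accept state.
\end{itemize}
Let $X,Y,Z$ be the images in $G$ of these three sets of words. Distinct triples give distinct accepted words of length $n$, and hence distinct elements of $S_{n}(G)$.
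\end{proof}

\section{Random samples of a product}\label{sec:samples}

Fairness is a statement about the eigenvalues of an average of rank one operators, so we use the matrix Chernoff inequality.

\begin{theorem*}[{\cite[Theorem 1.1]{Tro12}}]
Let $P_{1},\dots,P_{k}$ be independent random positive semi-definite operators on a Euclidean space of dimension $D$, each with expectation $I$ and norm at most $L$. For $0<\delta<1$, the probability that $\frac{1}{k}\sum_{i}P_{i}$ has an eigenvalue outside $[1-\delta,1+\delta]$ is at most $2D\exp\{-\delta^{2}k/(3L)\}$.
\end{theorem*}

Here the two tail bounds of \cite{Tro12} have been simplified by the usual estimate $e^{\pm\delta}(1\pm\delta)^{-(1\pm\delta)}\leq e^{-\delta^{2}/3}$.

\begin{lemma}\label{lem:sample}
Let $X,Y,Z$ be non-empty finite sets, and let $m=|X|+|Y|+|Z|$. A list of $k\geq 1$ independent uniform points of $\Omega=X\times Y\times Z$ fails to be a fair sample with probability at most $2m\exp\{-k/(48m)\}$.
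\end{lemma}

\begin{proof}
Let $V$ be the space of real additive functions, with inner product $\langle F,F'\rangle=\E_{\Omega}FF'$. Its dimension $D$ is at most $m$. For $t\in\Omega$, let $P_{t}$ be the symmetric operator on $V$ with quadratic form
\[
\langle P_{t}F,F\rangle=F(t)^{2}.
\]
Then $P_{t}$ is positive semi-definite of rank one, and $\E_{\Omega}P_{t}=I$. The group $\mathrm{Sym}(X)\times\mathrm{Sym}(Y)\times\mathrm{Sym}(Z)$ acts transitively on $\Omega$ and by isometries on $V$, so the operators $P_{t}$ are all conjugate. Therefore $\|P_{t}\|=\tr P_{t}=\tr I=D$ for every $t$.

A list $t_{1},\dots,t_{k}$ is fair exactly when the eigenvalues of $\frac{1}{k}\sum_{i}P_{t_{i}}$ lie in $[3/4,5/4]$. Now apply the matrix Chernoff inequality with $L=D\leq m$ and $\delta=1/4$.
\end{proof}

\section{Property (T) in the random quotient}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
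Take $l$ large enough that $\omega(l)\geq 2$. Write $A=\Ann_{l,\omega}(G)$ and $N=\lfloor\exp\{\h ld\}\rfloor$, and let $r_{1},\dots,r_{N}$ be independent uniform elements of $A$. If there are repetitions, enlarge $\{r_{1},\dots,r_{N}\}$ to a set of size $N$ by adding uniformly chosen new elements of $A$. By symmetry, the resulting set is distributed as $\mathcal{R}_{l}$. Since Property (T) passes to quotients, it suffices to treat
\[
\Gamma=G/\ncl{r_{1},\dots,r_{N}}.
\]

Apply Lemma \ref{lem:product} with $n=l-1$, and set $W=XYZ$, $p=|W|/|A|$, and $m=|X|+|Y|+|Z|$. Then $p\geq|S_{l-1}(G)|/(q^{2}|B_{l}(G)|)$ and $m\leq 3|B_{\lceil l/3\rceil}(G)|$, so \eqref{eq:growth} gives
\begin{equation}\label{eq:count}
Np\geq\exp\{\h ld-o(l)\},\qquad m\leq\exp\{\h l/3+o(l)\}.
\end{equation}
For each $s\in S\cup\{1\}$, the elements of $sW$ have length between $l-2$ and $l$, so $sW\subseteq A$. The number of indices $i$ with $r_{i}\in sW$ is therefore binomial with parameters $N$ and $p$. By Chebyshev's inequality, all of these numbers are at least $Np/2$, except with probability at most $4(|S|+1)/(Np)$. We now check the two hypotheses of Theorem \ref{thm:criterion}.

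\begin{enumerate}[label=$\arabic*)$]
\item If $r_{i}=sg$ with $g\in W$, then $s=_{\Gamma}g^{-1}$. So the image of $W$ generates $\Gamma$ whenever each $sW$ contains a relator.
\item Condition on the set $J=\{i:r_{i}\in W\}$. The relators $r_{i}$ with $i\in J$ are then independent and uniform in $W$. Under the bijection $X\times Y\times Z\to W$ they give independent uniform triples $(x,y,z)$, each with $xyz=_{\Gamma}1$. If $|J|\geq Np/2$, then by Lemma \ref{lem:sample} these triples form a fair sample, except with probability at most $2m\exp\{-Np/(96m)\}$.
\end{enumerate}

Hence the probability that $\Gamma$ does not have Property (T) is at most
\[
\frac{4(|S|+1)}{Np}+2m\exp\left\{-\frac{Np}{96m}\right\}.
\]
Since $d>1/3$ and $\h>0$, this tends to $0$ by \eqref{eq:count}.
\end{proof}

\begin{remark}
The number of relators matters only through \eqref{eq:count}. The theorem therefore also holds with $|S_{l}(G)|^{d}$ relators, or with any constant multiple of $\exp\{\h ld\}$ that does not exceed $|A|$. Furthermore, the proof applies unchanged to any group of exponential growth that has an automaton as in Section \ref{sec:geodesics}.
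\end{remark}

\begin{thebibliography}{dLdlS21}

\bibitem[Ash22a]{Ash22a}
C.~J. Ashcroft.
Property (T) in random quotients of hyperbolic groups at densities above $1/3$.
arXiv:2202.12318, 2022.

\bibitem[Ash22b]{Ash22b}
C.~J. Ashcroft.
Random groups do not have Property (T) at densities below $1/4$.
arXiv:2206.14616, 2022.

\bibitem[Ash23]{Ash23}
C.~J. Ashcroft.
Property (T) in density-type models of random groups.
\emph{Groups Geom. Dyn.}, 17(4):1325--1356, 2023.

\bibitem[B\'{S}97]{BS97}
W.~Ballmann and J.~\'{S}wi\k{a}tkowski.
On $L^{2}$-cohomology and property (T) for automorphism groups of polyhedral cell complexes.
\emph{Geom. Funct. Anal.}, 7(4):615--645, 1997.

\bibitem[Can84]{Can84}
J.~W. Cannon.
The combinatorial structure of cocompact discrete hyperbolic groups.
\emph{Geom. Dedicata}, 16(2):123--148, 1984.

\bibitem[CDL13]{CDL13}
A.~Cohen, M.~A. Davenport, and D.~Leviatan.
On the stability and accuracy of least squares approximations.
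\emph{Found. Comput. Math.}, 13(5):819--834, 2013.

\bibitem[dLdlS21]{dLdlS21}
T.~de Laat and M.~de la Salle.
Banach space actions and $L^{2}$-spectral gap.
\emph{Anal. PDE}, 14(1):45--76, 2021.

\bibitem[ECH$^{+}$92]{ECH92}
D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson, and W.~P. Thurston.
\emph{Word Processing in Groups}.
Jones and Bartlett, Boston, 1992.

\bibitem[Gro87]{Gro87}
M.~Gromov.
Hyperbolic groups.
In \emph{Essays in Group Theory}, volume 8 of \emph{Math. Sci. Res. Inst. Publ.}, pages 75--263. Springer, 1987.

\bibitem[Gro03]{Gro03}
M.~Gromov.
Random walk in random groups.
\emph{Geom. Funct. Anal.}, 13(1):73--146, 2003.

\bibitem[GTT18]{GTT18}
I.~Gekhtman, S.~J. Taylor, and G.~Tiozzo.
Counting loxodromics for hyperbolic actions.
\emph{J. Topol.}, 11(2):379--419, 2018.

\bibitem[IN05]{IN05}
H.~Izeki and S.~Nayatani.
Combinatorial harmonic maps and discrete-group actions on Hadamard spaces.
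\emph{Geom. Dedicata}, 114:147--188, 2005.

\bibitem[KK13]{KK13}
M.~Kotowski and M.~Kotowski.
Random groups and property (T): \.{Z}uk's theorem revisited.
\emph{J. Lond. Math. Soc. (2)}, 88(2):396--416, 2013.

\bibitem[Oll04]{Oll04}
Y.~Ollivier.
Sharp phase transition theorems for hyperbolicity of random groups.
\emph{Geom. Funct. Anal.}, 14(3):595--679, 2004.

\bibitem[Oll05]{Oll05}
Y.~Ollivier.
\emph{A January 2005 invitation to random groups}, volume 10 of \emph{Ensaios Matem\'{a}ticos}.
Sociedade Brasileira de Matem\'{a}tica, 2005.

\bibitem[Opp21]{Opp21}
I.~Oppenheim.
Banach \.{Z}uk's criterion for partite complexes with application to random groups.
arXiv:2112.02929, 2021.

\bibitem[Opp26]{Opp26}
I.~Oppenheim.
The property (T) threshold for random groups and Banach fixed point properties.
arXiv:2609.21255, 2026.

\bibitem[Rud99]{Rud99}
M.~Rudelson.
Random vectors in the isotropic position.
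\emph{J. Funct. Anal.}, 164(1):60--72, 1999.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12(4):389--434, 2012.

\bibitem[\.{Z}uk96]{Zuk96}
A.~\.{Z}uk.
La propri\'{e}t\'{e} (T) de Kazhdan pour les groupes agissant sur les poly\`{e}dres.
\emph{C. R. Acad. Sci. Paris S\'{e}r. I Math.}, 323:453--458, 1996.

\bibitem[\.{Z}uk03]{Zuk03}
A.~\.{Z}uk.
Property (T) and Kazhdan constants for discrete groups.
\emph{Geom. Funct. Anal.}, 13(3):643--670, 2003.

\end{thebibliography}

\end{document}
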